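\documentclass[12pt,leqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\cc}{\mathfrak c}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}

\title[Irreducible representations and their C*-kernels]
{Groups whose irreducible unitary representations
are determined by their C*-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Glimm and Thoma, the irreducible unitary representations of a countable group are determined by their C*-kernels exactly when the group is virtually abelian. Glimm's theorem fails for non-separable C*-algebras, as the counterexamples to Naimark's problem show.

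We prove that it holds nevertheless for all discrete groups. If a group of any cardinality is not virtually abelian, then it has continuum many inequivalent irreducible representations with the same C*-kernel. In particular, every infinite group has at least continuum many irreducible representations.

The main step is to construct, for each non-trivial countable group $H$ with infinite conjugacy classes, a family of representations from which one can induce irreducible representations of every group that has $H$ as a subquotient. It also follows that a group with infinite conjugacy classes has a faithful irreducible representation if it is linear, or if it carries a separable Hausdorff group topology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{flushright}
\begin{minipage}{0.65\linewidth}
\itshape
Et qui n'est, chaque fois, ni tout \`a fait la m\^eme\\
Ni tout \`a fait une autre \dots

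\smallskip
\hfill \upshape (Paul Verlaine, \emph{Po\`emes saturniens}, 1866.)
\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{Weakly equivalent representations}

Two representations of a group $G$ are \textbf{weakly equivalent} if they have the same \textbf{C*-kernel}, that is, the same kernel in the full C*-algebra $C^*(G)$. (Groups are discrete and of arbitrary cardinality, representations are unitary, and $\cc=2^{\aleph_0}$.)

\textit{The irreducible representations of a separable C*-algebra are determined by their kernels if and only if the algebra is of type I.} This is part of Glimm's theorem \cite{Glim--61}. Thoma identified the groups of type I in \cite{Thom--68}: \textit{a group is of type I if and only if it is virtually abelian.} Together these results tell which countable groups have their irreducible representations determined by C*-kernels. See \cite{BeHa--20} for an exposition.

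Thoma's theorem needs no countability hypothesis, but Glimm's does. Naimark asked whether a C*-algebra with a unique irreducible representation must be an algebra of compact operators. Akemann and Weaver \cite{AkWe--04} gave a counterexample using Jensen's diamond principle. Under the same hypothesis, Farah and Hirshberg \cite{FaHi--17} found simple C*-algebras, not of type I, with any prescribed finite or countable number of irreducible representations. Counterexamples in ZFC were obtained recently by Tanaka \cite{Tana--26} and by OpenAI \cite{Open--26}. Thus the general theory leaves room for an infinite group with only finitely many irreducible representations.

Our main result excludes these phenomena for groups. It uses no axiom beyond ZFC, and its proof is completed in Section~\ref{Section:end}.

\begin{thm}\label{thm:main}
For a group $G$ of any cardinality, the following are equivalent.
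\begin{enumerate}[label=(\roman*)]
\item $G$ is virtually abelian.
\item Weakly equivalent irreducible representations of $G$ are equivalent. In other words, the unitary dual of $G$ is a $T_0$-space.
\item Each primitive ideal of $C^*(G)$ is the kernel of fewer than $\cc$ irreducible representations, up to equivalence.
\end{enumerate}
\end{thm}

The Gelfand--Raikov theorem provides enough irreducible representations to separate the points of a group, but a single one can do that. We obtain the following lower bound, which is attained by all countably infinite groups.

\begin{cor}\label{cor:count}
Every infinite group has at least $\cc$ pairwise inequivalent irreducible representations. In particular, a group with a countable unitary dual is finite.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that the group $G$ has an abelian subgroup $A$ of finite index. Being infinite, $A$ has at least $\cc$ characters. Each occurs in some irreducible representation of $G$, and all of these are finite-dimensional.
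\end{proof}

\subsection{Representations that induce irreducibly}

For a subgroup $L$ of $G$, the \textbf{FC-centralizer} $\FC_G(L)$ consists of the elements of $G$ with finitely many $L$-conjugates. The group $G$ is \textbf{icc} if $\FC_G(G)=\{e\}$.

One would like to prove Theorem~\ref{thm:main} by inducing from countable subgroups. Mackey's irreducibility criterion \cite{Mack--51} does not help here, since it fails for infinite-dimensional representations \cite{BeCu--03}. Moreover each of the uncountably many elements of $G$ may give rise to an intertwining operator, and arguments of measure or category handle only countably many conditions. We construct representations that work in all ambient groups at once.

\begin{thm}\label{thm:induction}
Every non-trivial countable icc group $H$ has a family $(\sigma_I)_{I\in\mathcal I}$ of irreducible representations, with $|\mathcal I|=\cc$, which has the following property.

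Let $G$ be any group, $L$ a subgroup of $G$, and $r\colon L\to H$ a surjective homomorphism with kernel $K$. Assume that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $r$ does not extend to a homomorphism from a strictly larger subgroup of $G$ to $H$;
\item $K=\{e\}$ and $\FC_G(L)=\{e\}$.
\end{enumerate}
Then the representations $\Ind_L^G(\sigma_I\circ r)$ are irreducible, pairwise inequivalent, and weakly equivalent to the quasi-regular representation $\lambda_{G/K}$.
\end{thm}

By Zorn's lemma, a pair $(L,r)$ satisfying (a) exists whenever $H$ is a quotient of a subgroup of $G$. Groups with no such subquotient $H$ are treated by a different method in Section~\ref{Section:FC}.

The proof of Theorem~\ref{thm:induction} occupies Sections~\ref{Section:quant} to~\ref{Section:induced}. It starts from the idea of Popa's local quantization \cite{Popa--81}: given finitely many elements $g\neq e$ of $H$, there is a projection $p$ in the von Neumann algebra of $H$ such that each $pgp$ is much smaller than $p$. We show that a random projection does this simultaneously for all elements, of all overgroups, that are far from centralizing $H$. The $\sigma_I$ are then defined by non-commutative Riesz products. Constructions on rapidly growing scales in icc groups also appear, for random walks, in \cite{FHTV--19}.

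\subsection{Irreducibly faithful groups}

Call a group \textbf{irreducibly faithful} if one of its irreducible representations is injective. Bekka and de la Harpe \cite{BeHa--08} characterized the countable groups with this property; they include all countable icc groups. Caprace and de la Harpe \cite{CaHa--20} showed that, for countable groups, the property can be tested on finite subsets, and left open whether this remains true up to cardinality $\cc$. We do not address that question in general, but Theorem~\ref{thm:induction} gives faithful irreducible representations for many uncountable groups.

\begin{cor}\label{cor:faithful}
Let $G$ be a non-trivial group with a countable subgroup $H$ such that $\FC_G(H)=\{e\}$. Then $G$ has $\cc$ pairwise inequivalent irreducible representations that are weakly equivalent to its regular representation. In particular, $G$ is irreducibly faithful and its reduced C*-algebra $C^*_r(G)$ is primitive.
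\end{cor}

\begin{proof}
The group $H$ is non-trivial and icc. Apply Case (b) of Theorem~\ref{thm:induction} with $L=H$.
\end{proof}

\begin{exe}
Corollary~\ref{cor:faithful} applies to a non-trivial icc group $G$ in each of the following situations.

(1) \emph{$G$ is a subgroup of $\mathrm{GL}_n(k)$ for some field $k$.} For a subgroup $H\le G$, the matrices with finitely many $H$-conjugates form a linear subspace of $M_n(k)$. Choose a countable $H$ for which its dimension is minimal. An element of $\FC_G(H)$ then has finitely many conjugates under each countable subgroup of $G$, hence under $G$, and so it is trivial.

(2) \emph{$G$ carries a separable Hausdorff group topology}, for example as a connected Lie group or a Polish group. Take for $H$ a countable dense subgroup. The centralizer of an element of $\FC_G(H)$ is closed and contains a subgroup of finite index of $H$, so it has finite index in $G$. (The representations obtained are those of the underlying discrete group.)
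\end{exe}

\subsection{Reduced C*-algebras}

For reduced C*-algebras our result is partial. It rules out in particular the cardinality $\aleph_1$, which is the density of the Akemann--Weaver examples.

\begin{prop}\label{prop:reduced}
Let $G$ be an infinite group which is amenable, or of cardinality less than $2^{\aleph_1}$. Then $C^*_r(G)$ has at least $\cc$ pairwise inequivalent irreducible representations.
\end{prop}

\begin{ques}
Does this conclusion hold for every infinite group?
\end{ques}

\section{Uniform local quantization}\label{Section:quant}

In this section and the next one, $H$ is a non-trivial countable icc group.

\subsection{Bisets and averages}

We view $\C[H]$ inside the von Neumann algebra $\mathcal L(H)$, which is a factor of type $\mathrm{II}_1$, and $\mathcal L(H)$ inside $\ell^2(H)$. The trace is $\tau(x)=x(e)$, the operator norm is $\|x\|$, and $\|x\|_p$ is the $\ell^p$-norm. Scalars are identified with multiples of $e$. Inner products are linear in the first variable.

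A \textbf{biset} is a set $\Omega$ with commuting left and right actions of $H$. It is \textbf{$m$-proper} if all left stabilizers and all right stabilizers have order at most $m$. For example, $H$ is a $1$-proper biset. If $\Omega$ is $m$-proper, each of the two representations of $H$ on $\ell^2(\Omega)$ is contained in a multiple of the regular one. For $x\in\C[H]$ and $w\in\C[\Omega]$ we have
\begin{equation}\label{eq:norms}
\begin{gathered}
\|xw\|_2,\ \|wx\|_2\ \le\ \min\big(\|x\|\,\|w\|_2,\ \sqrt m\,\|x\|_2\|w\|_1\big),\\
\|wx\|_\infty\le m\,\|x\|_\infty\|w\|_1 .
\end{gathered}
\end{equation}

The group $H$ acts on $\Omega$ by \textbf{conjugation}, $c\mapsto hch^{-1}$. For $F\subset H$, let $P_F$ be the orthogonal projection of $\ell^2(\Omega)$ onto the vectors fixed under conjugation by $\langle F\rangle$. If $c\in\Omega$ has $k\le\infty$ conjugates under $\langle F\rangle$, then $\|P_Fc\|_2=k^{-1/2}$. Moreover $\|P_Fw\|_1\le\|w\|_1$, and
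\begin{equation}\label{eq:cyclic}
P_F(xw)=P_F(wx)\quad\text{whenever }\supp x\subset\langle F\rangle .
\end{equation}

The next lemma is a form of Tointon's theorem that random walks measure index uniformly \cite{Toin--20}.

\begin{lem}\label{lem:average}
Let $H_0$ be a finitely generated group and $\delta>0$. There is a finitely supported symmetric probability measure $\mu$ on $H_0$ with the following property: for every $H_0$-set $X$ and every $x\in X$, we have $\|\mu\cdot x-Px\|_2\le\delta$, where $P$ is the projection of $\ell^2(X)$ onto its invariant vectors.
\end{lem}

\begin{proof}
Let $\mu_0$ be the uniform measure on a finite symmetric generating set containing $e$. If $x$ has stabilizer $\Lambda$, then $\|\mu_0^{j}\cdot x\|_2^2=\mu_0^{2j}(\Lambda)$. As $j\to\infty$, this decreases to $\|Px\|_2^2=[H_0:\Lambda]^{-1}$, and the difference is $\|\mu_0^j\cdot x-Px\|_2^2$.

The functions $\Lambda\mapsto\mu_0^{2j}(\Lambda)$ are continuous on the compact Chabauty space of subgroups of $H_0$. So is their limit, because the subgroups of a given finite index are finite in number and isolated. By Dini's theorem the convergence is uniform.
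\end{proof}

\subsection{Random projections}

\begin{prop}\label{prop:quant}
Let $F\subset H$ be finite, $m\ge1$ and $\varepsilon>0$. There exist $y\in\C[H]$ and a projection $p\in\mathcal L(H)$ of trace $t\in(0,\varepsilon]$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\|t\,y^*y-p\|_2\le\varepsilon\sqrt t$;
\item $\|yy^*-1\|_\infty\le\varepsilon$;
\item for every $m$-proper biset $\Omega$ and every $w\in\C[\Omega]$,
$$t\,\|y^*wy\|_2^2\le\|P_Fw\|_2^2+\varepsilon\|w\|_1^2 .$$
\end{enumerate}
\end{prop}

We shall use the following inequality. Let $f$ be a polynomial of degree at most $k$ in independent variables $z_s$, uniformly distributed on the unit circle, and in their conjugates. Then
\begin{equation}\label{eq:hyper}
(\E|f|^\rho)^{1/\rho}\le(\rho-1)^{k/2}\,(\E|f|^2)^{1/2}\qquad\text{for all }\rho\ge2 .
\end{equation}
It follows by tensorization from the hypercontractivity of the Poisson semigroup on the circle \cite{Weis--80}.

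\begin{proof}
Let $0<t\le1/100$. The constants in $O(\cdot)$ below are absolute, and $t$ will be taken small at the end. Choose a projection $p\in\mathcal L(H)$ of trace $t$. By Kaplansky's density theorem there is a self-adjoint $a\in\C[H]$ with $\|a\|\le1$ and $\|a-p\|_2\le t^2$. Set $q=a^2$, so that $\|q-p\|_2\le2t^2$.

Since $H$ is icc, every sufficiently large finitely generated subgroup $H_0$ contains $F\cup\supp q$ and satisfies $\|Pq-\tau(q)\|_2\le t^2$, where $P=P_{H_0}$. We choose such a subgroup, a measure $\mu$ on it, and a subset $T\subset H_0$ of large size $n$, as follows.
\begin{enumerate}
\item[---] If $H$ is not locally finite, fix an infinite $H_0$, and fix $\mu$ as in Lemma~\ref{lem:average} with $\delta=t^4/(2+\|q\|_1)$. Then let $T$ be any subset of $H_0$ of size $n$.
\item[---] If $H$ is locally finite, take $H_0$ of large order $n$, let $\mu$ be uniform on $H_0$, and let $T=H_0$.
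\end{enumerate}
The letter $C$ will denote constants that do not depend on $n$.

Let $\nu$ be the convolution of $\mu$ (on the left) with the uniform measure on $T$. Then $\|\nu\|_\infty\le1/n$. Put $\bar q=\sum_s\nu(s)\,sqs^{-1}$ and $\bar w=\sum_s\nu(s)\,s^{-1}ws$. By the choice of $\mu$,
\begin{equation}\label{eq:bar}
\|\bar q-t\|_2\le4t^2,\qquad \|\bar q\|_2\le 2t,\qquad \|\bar w-Pw\|_2\le t^2\|w\|_1 .
\end{equation}
With independent $z_s$ uniformly distributed on the unit circle, define
$$Z=\sum_s z_s\sqrt{\nu(s)}\;s\qquad\text{and}\qquad d=ZqZ^*=(Za)(Za)^* .$$
The element $y$ will be a multiple of $Za$.

\medskip
\emph{Step 1: the expected value.}
The variables $\bar z_sz_{s'}$ with $s\ne s'$ are orthonormal and have mean zero. Hence
\begin{equation}\label{eq:expand}
\E\|aZ^*wZa\|_2^2=\|a\bar wa\|_2^2+\sum_{s\ne s'}\nu(s)\nu(s')\,\|as^{-1}ws'a\|_2^2 .
\end{equation}
The last sum, extended to all pairs $(s,s')$, equals $\langle\bar qw,w\bar q\rangle$. By \eqref{eq:norms}, this is at most $4mt^2\|w\|_1^2$.

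For the first term, we have $\|a\bar wa\|_2\le\|aPw\|_2+t^2\|w\|_1$. Since $Pw$ is invariant under conjugation by $H_0$,
$$\|aPw\|_2^2=\langle qPw,Pw\rangle=\langle\bar qPw,Pw\rangle\le t\|Pw\|_2^2+4\sqrt m\,t^2\|w\|_1^2 .$$
Altogether,
\begin{equation}\label{eq:mean}
\E\|aZ^*wZa\|_2^2\le t\|P_Fw\|_2^2+O(mt^2)\|w\|_1^2 .
\end{equation}

\medskip
\emph{Step 2: two likely events.}
For $\Omega=H$ and $w=1$, the last sum in \eqref{eq:expand} is $\E\|aZ^*Za-q\|_2^2$, which is thus at most $4t^2$. Note that $\|d\|_2=\|aZ^*Za\|_2$. Hence $\E\|d\|_2^2\le4t$ and, with probability at least $9/10$,
\begin{equation}\label{eq:event1}
\|aZ^*Za-q\|_2\le7t\qquad\text{and}\qquad\|d\|_2\le2\sqrt t .
\end{equation}

Write $d=\bar q+d'$. Let $\omega$ be the law of $sus'^{-1}$, where $s,u,s'$ are independent with laws $\nu$, $|q|^2/\|q\|_2^2$ and $\nu$. Its support $\Sigma$ contains those of $d$ and $d'$, and we have $\Sigma\subset H_0$, $|\Sigma|\le Cn^2$ and $\|\omega\|_\infty\le1/n$. From
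$$d'(h)=\sum_{s\ne s'}z_s\bar z_{s'}\sqrt{\nu(s)\nu(s')}\;q(s^{-1}hs')$$
we get $\E|d'(h)|^2\le\omega(h)$, and then $\E|d'(h)|^4\le81\,\omega(h)^2$ by \eqref{eq:hyper}. So, with probability at least $9/10$,
\begin{equation}\label{eq:event2}
\sum_{h\in\Sigma}|d'(h)|^4/\omega(h)\le810 .
\end{equation}

\medskip
\emph{Step 3: concentration for one coset.}
Say that $\Lambda\subset H\times H$ is \textbf{admissible} if it is empty or a coset of a subgroup, and if the fibres of its two projections to $H$ have at most $m$ elements. Put
$$X_\Lambda=\sum_{(h,k)\in\Lambda}d(h)\overline{d(k)} .$$
This depends only on the \textbf{trace} $\Lambda\cap\Sigma^2$. For $c,c'$ in an $m$-proper biset, the set $\Lambda(c,c')=\{(h,k)\mid hc=c'k\}$ is admissible, and
\begin{equation}\label{eq:cosets}
\|aZ^*wZa\|_2^2=\langle dw,wd\rangle=\sum_{c,c'}w(c)\overline{w(c')}\,X_{\Lambda(c,c')} .
\end{equation}

We claim that $X_\Lambda$ has variance at most $C/n$, uniformly over admissible $\Lambda$. We have $X_\Lambda=\sum_{u,u'}q(u)\overline{q(u')}X^{u,u'}$, with
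$$X^{u,u'}=\sum_{(s_1,\dots,s_4)\in Q}z_{s_1}\bar z_{s_2}\bar z_{s_3}z_{s_4}\prod_{i=1}^4\sqrt{\nu(s_i)},$$
where $Q$ is defined by $(s_1us_2^{-1},s_3u's_4^{-1})\in\Lambda$. Any three coordinates of a point of $Q$ leave at most $m$ choices for the fourth. The variance of $X^{u,u'}$ is the sum of the squared coefficients of its reduced monomials of degrees $4$ and $2$.

A reduced monomial of degree $4$ comes from at most four points of $Q$. These monomials therefore contribute at most $4\sum_Q\prod_i\nu(s_i)\le4m/n$.

A monomial $z_s\bar z_{s'}$ with $s\neq s'$ arises when $s_i=s_j$ for one of the four pairs $(i,j)\in\{1,4\}\times\{2,3\}$. Let $A_{ij}(s,s')$ be the $\nu$-measure of the set of common values $s_i=s_j$ that give, with $s$ and $s'$ in the remaining places, a point of $Q$. The coefficient of $z_s\bar z_{s'}$ is at most $\sqrt{\nu(s)\nu(s')}\sum_{i,j}A_{ij}(s,s')$. Since $A_{ij}\le1$ and $\sum_{s'}A_{ij}(s,s')\le m$, these monomials contribute at most $16m/n$. This proves the claim.

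Applying \eqref{eq:hyper} with $\rho=n^{1/8}$ and Markov's inequality, we find that, for large $n$,
\begin{equation}\label{eq:tail}
\mathbf P\big(|X_\Lambda-\E X_\Lambda|>t^{3/2}\big)\le(Cn^{-1/4})^{\rho}\le\exp(-n^{1/8}).
\end{equation}

\medskip
\emph{Step 4: all cosets at once.}
We show that, for large $n$, there is a choice of the $z_s$ satisfying \eqref{eq:event1}, \eqref{eq:event2} and
\begin{equation}\label{eq:uniform}
|X_\Lambda-\E X_\Lambda|=O(mt^{3/2})\quad\text{for all admissible }\Lambda .
\end{equation}

Suppose that $H$ is locally finite. A subgroup of $H_0\times H_0$ is generated by at most $2\log_2n$ elements. So there are at most $\exp(C\log^2n)$ traces, and \eqref{eq:tail} suffices.

Suppose that $H$ is not locally finite. For an admissible $\Lambda$, let $S$ be the first projection of its trace. Call $\Lambda$ \textbf{thin} if $\omega(S)\le t^4$. By the Cauchy--Schwarz inequality,
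$$|X_\Lambda|\le m\,\|1_Sd\|_2\,\|d\|_2 ,$$
where $1_Sd$ is the restriction of $d$ to $S$. Let $\Lambda$ be thin. Then $\E\|1_Sd\|_2^2\le4t^2+t^4$. Also \eqref{eq:event2} gives $\|1_Sd'\|_2^2\le(810\,t^4)^{1/2}$, whence $\|1_Sd\|_2\le8t$. So \eqref{eq:event1} and \eqref{eq:event2} imply \eqref{eq:uniform} for all thin $\Lambda$.

By \eqref{eq:tail}, it now suffices to show that the other admissible sets have at most $n^C$ traces. Let $\Lambda$ be one of them, a right coset of a subgroup $\Gamma$. Since $\omega$ is an average of right translates of $\mu$, there is $h_0\in H_0$ such that $B=Sh_0^{-1}\cap\supp\mu$ satisfies $\mu(B)>t^4$. For each $b\in B$, pick a point $\gamma_b\in\Lambda\cap\Sigma^2$ with first coordinate $bh_0$. Let $\Gamma'\le\Gamma$ be generated by the elements $\gamma_b\gamma_{b'}^{-1}$, and let $H'\le H_0$ be its first projection.

The set $B$ lies in one right coset of $H'$. As $\mu$ is symmetric, Lemma~\ref{lem:average} applied to $H_0/H'$ gives $t^4<[H_0:H']^{-1}+\delta$, so $[H_0:H']\le2t^{-4}$. Therefore $\Gamma'$ has index at most $2mt^{-4}$ in $\Gamma\cap(H_0\times H_0)$. Pick one point of $\Lambda\cap\Sigma^2$ in each right coset of $\Gamma'$ that meets this set. The smallest coset containing these points and the $\gamma_b$ has the same trace as $\Lambda$. So the trace is determined by at most $|\supp\mu|+2mt^{-4}$ points of $\Sigma^2$, as required.

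\medskip
\emph{Step 5: conclusion.}
Fix the $z_s$ as in Step 4. By \eqref{eq:event2} we have $\|d'\|_\infty^4\le810/n$. So, if $n$ is large, $\|d-t\|_\infty\le5t^2$, and in particular $d(e)=t(1+O(t))$. Set $y=Za/\sqrt{d(e)}$. Then $\|yy^*-1\|_\infty=O(t)$, and $\|t\,y^*y-p\|_2=O(t)$ by \eqref{eq:event1}. Finally \eqref{eq:mean}, \eqref{eq:cosets} and \eqref{eq:uniform} give
$$t\,\|y^*wy\|_2^2\le\|P_Fw\|_2^2+O(m\sqrt t\,)\|w\|_1^2 .$$
It remains to take $t$ small enough.
\end{proof}

\section{Rigid representations of countable icc groups}\label{Section:rigid}

\subsection{Riesz products}

Enumerate $H=\{h_1,h_2,\dots\}$. We construct by induction elements $y_1,y_2,\ldots\in\C[H]$. For a set $I$ of positive integers, put
$$\xi_n^I=\prod_{k\in I,\ k\le n}y_k\qquad\text{and}\qquad D_n^I=\xi_n^I(\xi_n^I)^* ,$$
the index increasing from left to right, and let $\kappa_n^I=D_{n-1}^I(e)$. For $n\in I$ we also construct an element $b_n^I\in\C[H]$. All these depend only on $I\cap\{1,\dots,n\}$, so that finitely many appear at each stage.

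Set $M_0=1$. At stage $n$, choose $M_n\ge2M_{n-1}$ larger than the $\ell^1$-norms of all $\xi_{n-1}^I$ and $b_{n-1}^I$, and put $\varepsilon_n=M_n^{-10}$. Let $E_n$ be a finite symmetric set containing $e,h_1,\dots,h_n$ and the supports of all $\xi_{n-1}^I$. Since $H$ is icc, there is a finite set $F_n\supset E_n$ such that
\begin{equation}\label{eq:classes}
\text{each $h\in E_n^4\smallsetminus\{e\}$ has more than $\varepsilon_n^{-2}$ conjugates under $\langle F_n\rangle$.}
\end{equation}
Here $E_n^4$ is the set of products of four elements of $E_n$. Let $y_n,p_n,t_n$ be given by Proposition~\ref{prop:quant} for $F_n$, $m=n$ and $\varepsilon_n$. Write $P_n=P_{F_n}$.

By Proposition~\ref{prop:quant}(ii), we have $\|D_n^I-D_{n-1}^I\|_\infty\le M_n^{-8}$. In particular $1/2\le\kappa_n^I\le2$. For $n\in I$, the element $\min(t_nD_n^I/\kappa_n^I,1)$, defined by functional calculus, lies in the unit ball of $C^*_r(H)$. Choose $b_n^I\in\C[H]$ with $\|b_n^I\|\le1$, within $\varepsilon_n\sqrt{t_n}$ of this element in operator norm. This completes stage $n$.

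The functions $D_n^I$ converge uniformly to a non-zero function $D^I\in c_0(H)$, and
\begin{equation}\label{eq:limit}
\|D^I-D_n^I\|_\infty\le2M_{n+1}^{-8}.
\end{equation}

Let $\Omega$ be an $m$-proper biset. The formula
$$[w,w']_I=\langle w,w'D^I\rangle=\lim_{n\to\infty}\langle w\xi_n^I,w'\xi_n^I\rangle$$
defines a positive semi-definite form on $\C[\Omega]$, invariant under the left action of $H$. Let $\sigma_I^\Omega$ be the resulting representation of $H$. By \eqref{eq:norms}, we have $\|\sigma_I^\Omega(x)\|\le\|x\|$ for all $x\in\C[H]$.

For $\Omega=H$ we write simply $\sigma_I$. It has a cyclic vector $v_I$, the class of $e$, whose matrix coefficient is $\varphi_I=\overline{D^I}\in c_0(H)$.

\subsection{Irreducibility and disjointness}

\begin{prop}\label{prop:rigid}
Let $I,J$ be infinite sets of positive integers, and $\Omega$ an $m$-proper biset for some $m$.
\begin{enumerate}[label=(\roman*)]
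\item The representation $\sigma_I$ is irreducible and weakly equivalent to $\lambda_H$.
\item If $I\smallsetminus J$ is infinite, no non-zero operator intertwines $\sigma_I$ with $\sigma_J^\Omega$.
\item If every element of $\Omega$ has infinitely many conjugates, no non-zero operator intertwines $\sigma_I$ with $\sigma_I^\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the superscript $I$, and let $n$ tend to infinity in $I$. We first show that
\begin{equation}\label{eq:test}
\|t_nD_n/\kappa_n\|_2=(1+o(1))\sqrt{t_n}\qquad\text{and}\qquad\|b_n-t_nD_n/\kappa_n\|_2=o(\sqrt{t_n}).
\end{equation}
The element $x=\xi_{n-1}^*\xi_{n-1}-\kappa_n$ is supported in $E_n^2\smallsetminus\{e\}$, and $\|x\|_1\le M_n^2$. So $\|P_nx\|_2\le\varepsilon_nM_n^2$ by \eqref{eq:classes}, and $t_n\|y_n^*xy_n\|_2^2\to0$ by Proposition~\ref{prop:quant}(iii). Using Proposition~\ref{prop:quant}(i), we see that
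$$u=t_n\xi_n^*\xi_n/\kappa_n=t_ny_n^*y_n+t_ny_n^*xy_n/\kappa_n$$
satisfies $\|u-p_n\|_2=o(\sqrt{t_n})$. Let $f$ be the spectral projection of $u$ for $(1,\infty)$. Then $0\le(u-1)_+\le f(u-p_n)f$, so $\|(u-1)_+\|_2=o(\sqrt{t_n})$. Since $u$ and $t_nD_n/\kappa_n$ have the same spectral distribution with respect to $\tau$, this gives \eqref{eq:test}.

Fix $w,w'\in\C[\Omega]$. By \eqref{eq:norms}, \eqref{eq:limit} and the inequality $\|b_n\|_1\le M_{n+1}$,
\begin{equation}\label{eq:truncate}
[b_nw,w']_J=\langle b_nw,w'D_n^J\rangle+o(1).
\end{equation}
In particular $[b_n,1]_I=\kappa_n+o(1)$ by \eqref{eq:test}, and this tends to $\|v_I\|^2$. As $\sigma_I(b_n)$ is a contraction, it follows that
$$\sigma_I(b_n)v_I\longrightarrow v_I .$$
An intertwining operator maps $v_I$ to a vector with the same property. To prove (ii) and (iii), it is therefore enough to show that $b_n$ tends weakly to zero in the target representation, along a subsequence.

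\medskip
(ii) For $n\in I\smallsetminus J$ we have $\|D_n^J\|_2=\|D_{n-1}^J\|_2\le M_n^2$, whereas $\|b_n\|_2=O(\sqrt{t_n})=O(M_n^{-5})$. So \eqref{eq:truncate} tends to zero along $I\smallsetminus J$.

\medskip
(iii) Put $a_n(w)=\sqrt{t_n}\,\|\xi_n^*w\xi_n\|_2$. We have $\langle D_nw,w'D_n\rangle=\langle\xi_n^*w\xi_n,\xi_n^*w'\xi_n\rangle$. Hence \eqref{eq:test} and \eqref{eq:truncate} give
\begin{equation}\label{eq:product}
|[b_nw,w']_I|\le2\,a_n(w)\,a_n(w')+o(1).
\end{equation}
Apply Proposition~\ref{prop:quant}(iii) to $\xi_{n-1}^*w\xi_{n-1}$, and use \eqref{eq:cyclic}. This yields
\begin{equation}\label{eq:an}
a_n(w)^2\le\|P_n(wD_{n-1})\|_2^2+o(1).
\end{equation}
Both estimates hold for every $m$-proper biset. Under the hypothesis of (iii), we must show that, for each $c\in\Omega$,
$$\sum_{h\in E_n^2}|D_{n-1}(h)|\,\|P_n(ch)\|_2\longrightarrow0 .$$

Call $h\in E_n^2$ \textbf{exceptional} if $ch$ has fewer than $\varepsilon_n^{-1/2}$ conjugates under $\langle F_n\rangle$. The other elements contribute at most $M_n^2\varepsilon_n^{1/4}=M_n^{-1/2}$.

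Suppose that $h$ and $h'$ are exceptional. A subgroup of $\langle F_n\rangle$ of index less than $\varepsilon_n^{-1}$ fixes both $ch$ and $ch'$ under conjugation. For $g$ in this subgroup, we have
$$ch\cdot g(h^{-1}h')g^{-1}=ch' ,$$
so that $g(h^{-1}h')g^{-1}$ takes at most $m$ values. Thus $h^{-1}h'$ has at most $m\varepsilon_n^{-1}$ conjugates under $\langle F_n\rangle$. For large $n$, this forces $h=h'$ by \eqref{eq:classes}.

It remains to bound a single term. The functions $D_{n-1}$ converge uniformly to a function in $c_0(H)$. The numbers $\|P_n(ch)\|_2$ are at most $1$, and tend to zero for each fixed $h$, because $ch$ has infinitely many conjugates. Hence $\sup_h|D_{n-1}(h)|\,\|P_n(ch)\|_2\to0$.

\medskip
(i) Take $\Omega=H$. For large $n$, the element $wD_{n-1}$ is supported in $E_n^3$. So \eqref{eq:classes} gives
$$\|P_n(wD_{n-1})\|_2=|\tau(wD_{n-1})|+o(1)=|[w,1]_I|+o(1).$$
By \eqref{eq:product} and \eqref{eq:an}, the operators $\sigma_I(b_n)$ tend weakly to zero on the orthogonal complement of $v_I$. They therefore converge weakly to the projection onto $\C v_I$. An operator commuting with $\sigma_I$ must preserve this line, and is scalar because $v_I$ is cyclic.

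We already know that $\sigma_I$ is weakly contained in $\lambda_H$. Conversely, let $F\subset H\smallsetminus\{e\}$ be finite. Take $\mu$ as in Lemma~\ref{lem:average}, for a large subgroup and a small $\delta$. For $h\in F$, the probability measure $\sum_s\mu(s)\,shs^{-1}$ has small $\ell^2$-norm. Since $\varphi_I\in c_0(H)$, the function $h\mapsto\sum_s\mu(s)\varphi_I(shs^{-1})$ is small on $F$, while its value at $e$ is $\varphi_I(e)$. So $\lambda_H$ is weakly contained in $\sigma_I$.
\end{proof}

\section{On induced representations}\label{Section:induced}

We now prove Theorem~\ref{thm:induction}, whose notation we keep. Let $\mathcal I$ be a family of $\cc$ infinite sets of positive integers with pairwise finite intersections, and let the $\sigma_I$ be as in Section~\ref{Section:rigid}.

Let $C$ be the commensurator of $K$ in $G$. It consists of the elements $g$ such that $KgK$ is a finite union of left cosets and a finite union of right cosets of $K$. Since $K$ is normal in $L$, the set $K\backslash C/K$ is a biset for $H=L/K$.

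\begin{lem}\label{lem:doublecosets}
For each $g\in C$, the biset $K\backslash LgL/K$ is $m$-proper for some $m$. If $g\notin L$, all its elements have infinitely many conjugates.
\end{lem}

\begin{proof}
The left stabilizer of $KgK$ is $r(L\cap K\,gKg^{-1})$. It is finite, since $K\,gKg^{-1}$ is a finite union of right cosets of $K$. Likewise the right stabilizer is finite. The stabilizers of the other points are conjugate to these two.

The second assertion is clear in Case (b). In Case (a), let $N$ be the set of those $g\in C$ for which $KgK$ has finitely many conjugates. If $g,g'\in N$, then $KgKg'K$ is a finite union of double cosets, invariant under conjugation by a subgroup of finite index of $L$. So $gg'\in N$. It follows that $N$ is a subgroup, and it is normalized by $L$. Since $H$ is icc, $N\cap L=K$. Hence $r$ extends to a homomorphism $NL\to H$ with kernel $N$. By maximality, $N=K$.
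\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
Set $\pi_I=\Ind_L^G(\sigma_I\circ r)$. Induction preserves weak equivalence, so $\pi_I$ is weakly equivalent to $\lambda_{G/K}$ by Proposition~\ref{prop:rigid}(i).

View the space $\mathcal H_I$ of $\sigma_I$ as a subspace of that of $\pi_I$. The vector $v_I$ is cyclic for $\pi_I$ and fixed by $K$. Its matrix coefficient is $\varphi_I\circ r$ on $L$, and zero elsewhere. It follows that, for every vector $\eta$, the function $g\mapsto\langle\eta,\pi_I(g)v_I\rangle$ belongs to $c_0(G/K)$.

Let $I,J\in\mathcal I$, let $S$ intertwine $\pi_I$ with $\pi_J$, and put
$$u(g)=\langle Sv_I,\pi_J(g)v_J\rangle .$$
The function $u$ belongs to $c_0(G/K)$ and is left $K$-invariant. Thus $KgK/K$ is finite whenever $u(g)\ne0$. The same argument applies to $\overline{u(g^{-1})}=\langle S^*v_J,\pi_I(g)v_I\rangle$. So $u$ is supported in $C$.

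Fix $g\in C$ and let $\Omega=K\backslash LgL/K$. Each $c\in\Omega$ is a union of the same finite number $\ell$ of cosets $xK$. Define
$$v_c=\ell^{-1/2}\sum_{xK\subset c}\pi_J(x)v_J .$$
Then $\pi_J(l)v_c=v_{r(l)c}$ for $l\in L$. Fix a coset $x'K\subset c'$. The cosets $xK\subset c$ with $x'^{-1}x\in L$ correspond bijectively, by $k=r(x'^{-1}x)$, to the elements $k\in H$ with $c'k=c$. Therefore
$$\langle v_c,v_{c'}\rangle=\sum_{k\in H,\ c'k=c}\varphi_J(k)=[c,c']_J .$$
So $L$ acts on the closed span of the $v_c$ by $\sigma_J^\Omega\circ r$. Composing $S|_{\mathcal H_I}$ with the projection onto this span, we obtain an operator intertwining $\sigma_I$ with $\sigma_J^\Omega$.

If $I\ne J$, or if $g\notin L$, this operator is zero by Proposition~\ref{prop:rigid} and Lemma~\ref{lem:doublecosets}. Then $u(g)=\ell^{-1/2}\langle Sv_I,v_{KgK}\rangle=0$.

For $I\ne J$, we conclude that $Sv_I=0$, and so $S=0$. For $I=J$, we conclude that $Sv_I\in\mathcal H_I$. Then $S$ preserves $\mathcal H_I$, and is scalar on it because $\sigma_I$ is irreducible. Since $v_I$ is cyclic, $S$ is scalar.
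\end{proof}

\section{Groups without icc subquotients}\label{Section:FC}

A group is \textbf{FC-hypercentral} if it has no non-trivial icc quotient. Groups with finite conjugacy classes are amenable, so the quotient of any group by its amenable radical is icc. Hence FC-hypercentral groups are amenable. We shall use a theorem of Echterhoff \cite{Echt--90}: \textit{every primitive ideal of the C*-algebra of a countable FC-hypercentral group is maximal.}

The following proof is a generic disjointness argument, of the kind used for separable algebras in \cite{KeLP--10}. It applies to uncountable groups because conjugation is precompact on a suitable separable subalgebra.

\begin{prop}\label{prop:FC}
Let $G$ be a group all of whose subgroups are FC-hypercentral, and $\pi$ an infinite-dimensional irreducible representation of $G$. Then there are $\cc$ pairwise inequivalent irreducible representations weakly equivalent to $\pi$.
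\end{prop}

\begin{proof}
Let $A=\pi(C^*(G))$. The group $G$ acts on $A$ and on its bidual $A^{**}$ by conjugation.

\medskip
\emph{Step 1: every countable subset of $A$ lies in a simple separable unital C*-subalgebra. In particular $A$ is simple.}

Let $x,y\in A$. By Kaplansky's density theorem, the supremum of $\|xay\|$ over the unit ball of $\pi(\C[G])$ is $\|x\|\,\|y\|$. By repeatedly adjoining countably many group elements, we find a countable subgroup $G_0$ such that $A_0=\pi(C^*(G_0))$ contains the given subset, and such that the same equality holds within $A_0$. Then $A_0$ is prime and separable, hence primitive \cite{Dixm--60}. It is simple by Echterhoff's theorem.

\medskip
\emph{Step 2: there is a $G$-invariant unital $*$-subalgebra $\mathcal B\subset A$, of countably infinite dimension, in which every $G$-orbit spans a finite-dimensional subspace.}

Let $\Delta$ be the set of those $g\in G$ for which the orbit of $\pi(g)$ spans a finite-dimensional subspace. It is a normal subgroup. Suppose that $\pi(\Delta)$ spans a finite-dimensional space. Then $\Delta\ne G$, so some $g\notin\Delta$ has its conjugacy class contained in finitely many cosets of $\Delta$. But this implies $g\in\Delta$, which is absurd.

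Hence $\pi(\Delta)$ contains a linearly independent sequence. Let $\mathcal B$ be the $*$-algebra generated by the orbits of its terms, and let $B$ be the closure of $\mathcal B$.

\medskip
\emph{Step 3: two dense sets of states.}

Since $G$ is amenable, $A$ has a tracial state $\tau$. Let $z\in B^{**}\subset A^{**}$ be the support of $\tau|_B$. It is $G$-invariant, hence central in $A^{**}$.

We claim that $z\ne1$. Otherwise $\tau$ is a faithful normal trace on $B^{**}$. Let $z_1\in B^{**}$ be the central support of an irreducible representation of $B$. The type I factor $z_1B^{**}$ has a faithful finite trace, so it is finite-dimensional. The conjugates of $z_1$ are minimal central projections of $B^{**}$ with the same positive trace, so they are finite in number. Their sum $z'$ is central in $A^{**}$. The map $x\mapsto z'x$ is injective on the simple algebra $A$, yet $z'B$ is finite-dimensional. This contradiction proves the claim.

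Both the GNS representation of $\tau$ and the map $x\mapsto(1-z)x$ are faithful on $A$. By \cite[3.4.1]{Dixm--69}, each of the following convex sets is therefore weak* dense in the state space of $A$:
\begin{enumerate}
\item[---] the set $\mathcal S_1$ of states dominated by a multiple of $\tau$;
\item[---] the set $\mathcal S_2$ of states vanishing on $z$.
\end{enumerate}
Let $\varphi\in\mathcal S_2$ and $\varepsilon>0$. Approximating $1-z$ by Kaplansky's density theorem, we find $b\in\mathcal B$ with $0\le b\le1$, $\varphi(b)>1-\varepsilon$ and $\tau(b)<\varepsilon$.

\medskip
\emph{Step 4: conclusion.}

Choose a simple separable unital C*-subalgebra $A_0\supset B$. For $k\ge1$, let $U_k$ be the set of pairs $(\varphi,\psi)$ of states of $A_0$ for which there is $b\in\mathcal B$ with $0\le b\le1$ and
$$\varphi(b)>1-\frac1k,\qquad\sup_{g\in G}\psi\big(\pi(g)^*b\,\pi(g)\big)<\frac1k .$$
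The orbit of $b$ is a bounded subset of a finite-dimensional space, so $U_k$ is open. By Step 3 it contains the restrictions of all pairs in $\mathcal S_2\times\mathcal S_1$, so it is dense.

As $A_0$ is simple, unital, separable and infinite-dimensional, its pure states form a dense $G_\delta$ in its state space \cite[11.2.4]{Dixm--69}. Mycielski's theorem \cite{Myci--64} now provides a Cantor set of pure states of $A_0$ such that every pair of distinct ones belongs to all $U_k$. Extend each of them to a pure state of $A$.

Let $\varphi\ne\psi$ be two of these extensions, and let $b_k$ witness membership in $U_k$. In the GNS representation of $\psi$, the $b_k$ tend strongly to zero, since they do so on all translates of the cyclic vector. On the other hand $\varphi(b_k)\to1$. So the two GNS representations are inequivalent. Since $A$ is simple, both are weakly equivalent to $\pi$.
\end{proof}

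\section{End of proof of Theorem~\ref{thm:main} and proof of Proposition~\ref{prop:reduced}}\label{Section:end}

We note first that every countable subset of an icc group lies in a countable icc subgroup. Indeed, one adjoins elements giving infinitely many conjugates of each non-trivial element already generated, and repeats this countably many times.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The irreducible representations of a virtually abelian group are finite-dimensional, hence determined by their C*-kernels. Thus (i) implies (ii), and clearly (ii) implies (iii).

Assume that $G$ is not virtually abelian. Suppose first that some subgroup of $G$ has a non-trivial icc quotient. Then some subgroup maps onto a non-trivial countable icc group $H$. By Zorn's lemma this map has a maximal extension $r\colon L\to H$, and Theorem~\ref{thm:induction} shows that (iii) fails.

Otherwise all subgroups of $G$ are FC-hypercentral. By Thoma's theorem, $G$ is not of type I, and so it has an infinite-dimensional irreducible representation. Proposition~\ref{prop:FC} shows again that (iii) fails.
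\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduced}]
If $G$ is amenable, then $C^*_r(G)=C^*(G)$ and Corollary~\ref{cor:count} applies. Otherwise let $R$ be the amenable radical of $G$. As $C^*_r(G/R)$ is a quotient of $C^*_r(G)$, we may assume that $G$ is icc, with $|G|<2^{\aleph_1}$. By Corollary~\ref{cor:faithful}, we may also assume that every countable subgroup has a non-trivial FC-centralizer.

There is then a continuous increasing chain $(H_\alpha)_{\alpha<\omega_1}$ of countable icc subgroups such that $H_{\alpha+1}$ contains an element $g_\alpha\ne e$ of $\FC_G(H_\alpha)$. Note that $g_\alpha\notin H_\alpha$. Let $x$ be the sum of the distinct $H_\alpha$-conjugates of $g_\alpha^{\pm1}$. It is self-adjoint and commutes with $C^*_r(H_\alpha)$. Let $\mathcal E\colon C^*_r(H_{\alpha+1})\to C^*_r(H_\alpha)$ be the canonical conditional expectation. Then $\mathcal E(x)=0$, while $\mathcal E(x^2)$ is central and non-zero, hence a positive scalar.

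Let $\varphi$ be a pure state of $C^*_r(H_\alpha)$. By the above, the distribution of $x$ under $\varphi\circ\mathcal E$ is not a point mass. So there are continuous functions $f_0,f_1,e_0,e_1\colon\mathbf R\to[0,1]$ with
$$e_0e_1=0,\qquad e_if_i=f_i,\qquad\varphi\big(\mathcal E(f_i(x)^2)\big)>0 .$$
Normalize the functional $a\mapsto\varphi\big(\mathcal E(f_i(x)\,a\,f_i(x))\big)$ to a state. It takes the value $1$ on $e_i(x)$. Its restriction to $C^*_r(H_\alpha)$ is dominated by a multiple of $\varphi$, hence equals $\varphi$. The states with these two properties form a non-empty closed face, which contains a pure state. Thus $\varphi$ has two pure extensions that take the value $1$ on $e_0(x)$ and on $e_1(x)$ respectively.

The union of a chain of pure states is pure. By transfinite induction, followed by a last pure extension, we get $2^{\aleph_1}$ pure states of $C^*_r(G)$, any two of which take the value $1$ on a pair of orthogonal positive contractions. Those belonging to one irreducible representation are given by pairwise orthogonal vectors, and so there are at most $|G|$ of them. Since $|G|<2^{\aleph_1}$, we obtain $2^{\aleph_1}\ge\cc$ pairwise inequivalent irreducible representations.
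\end{proof}

\end{document}
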